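\documentclass[pre,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Constrained Variational Superposed Gaussian Approximation for Driven Langevin Equations: Optimal Convergence Uniformly in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superpositions of Gaussian distributions are widely used to follow the probability density of a driven Langevin equation. The augmented variational superposed Gaussian approximation (A-VSGA) extends this approach to rational drift terms, but it has no error bound, and in its reported applications it could use at most five basis functions. We propose a constrained VSGA (C-VSGA), in which the variational principle is imposed on the non-negative weights of a fixed multiscale family of Gaussians. For every basis size its solution exists for all times and is a probability density, and no integral is evaluated during the time evolution. We consider additive noise in $d$ dimensions and confining drifts of linear growth that are analytic in a sector around the real axis. For any bounded input signal, we prove that the error with $N_B$ Gaussians is at most $C\exp(-cN_B^{1/d}/\log N_B)$, uniformly for all $t\ge0$. We also prove that this rate is optimal for the class, up to the constants. No superposition of $N_B$ Gaussians does better in the worst case, even with free means, free covariances, signed weights, and a rational drift. The results apply to a gene regulatory system and, without any Pad\'e approximant, to a soft bistable system.
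\end{abstract}
\maketitle

\section{Introduction}

Many non-equilibrium systems are modeled by Langevin equations with time-dependent forces \cite{risken,seifert}. Their probability density functions (PDFs) are rarely known in closed form. When the input is aperiodic, the PDF never settles down, and a useful approximation has to stay accurate over arbitrarily long times.

Gaussian superpositions are a natural candidate. Er \cite{er} used them for stationary PDFs, and Pradlwarter \cite{pradlwarter} for transient ones. Terejanu \emph{et al.} \cite{terejanu} propagated each Gaussian separately and updated the non-negative weights by quadratic programming. Hasegawa \cite{hasegawa} derived equations for all parameters from a variational principle. This is the variational superposed Gaussian approximation (VSGA). Chu and Hasegawa \cite{chu} extended it to rational drifts, and through Pad\'e approximants to other drifts. Their augmented method (A-VSGA) agreed well with simulations. However, the non-orthogonality of the basis limited it to three Gaussians in one model and five in another, and no error estimate was given.

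Later work has addressed stability and error control. Anderson and Farazmand \cite{anderson} evolved Gaussian mixtures in the $L^2$ and Fisher metrics. Feischl \emph{et al.} \cite{feischl} regularized the ill-conditioned variational equations, and de Le\'on and Lasser \cite{deleon} analyzed residual-based time stepping. Bachmayr \emph{et al.} \cite{bachmayr} gave an adaptive splitting scheme for polynomial-type drifts, with estimates in Gaussian-weighted $L^2$ spaces. The analyses in Refs.~\cite{feischl,deleon,bachmayr} bound the error on a finite time interval by residuals or computable indicators. We know of no result that determines in advance how many Gaussians are needed for a given accuracy, or that guarantees this accuracy for all times.

The static approximation problem has its own literature. Hangelbroek and Ron \cite{hangelbroek} obtained algebraic rates with signed multiscale Gaussians. Kruijer \emph{et al.} \cite{kruijer} obtained algebraic rates with positive weights when the log-density is smooth. Ma \emph{et al.} \cite{ma} determined the rate for targets that are themselves Gaussian location mixtures. Lower bounds on the line against Gaussians with free centers are derived in Ref.~\cite{line} by counting sign changes.

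In this paper, we propose a constrained VSGA (C-VSGA) and determine its rate of convergence. The error is at most $C\exp(-cN_B^{1/d}/\log N_B)$ for all times, and no method based on $N_B$ Gaussians has a better worst-case rate. In one dimension, the number of Gaussians that is necessary and sufficient for accuracy $\epsilon$ is therefore of order $\log(1/\epsilon)\log\log(1/\epsilon)$.

Several tools are borrowed. Projection onto a fixed mixture family is a Galerkin method \cite{brigo}. Imposing bounds through a variational inequality is known for finite elements \cite{kirby1,kirby2}, and our basic error inequality is of Falk's type \cite{falk}. We shift paths by Girsanov's theorem, as Bismut did \cite{bismut}, and use a compactness argument in the spirit of Schatz \cite{schatz}. Counting sign patterns is a classical route to lower bounds \cite{warren,maiorov}. The new steps are a positive multiscale expansion of the exact PDF, a proof that the positivity constraint acts on smooth modes only at second order in the error, and the matching lower bound.

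Section~\ref{sec:methods} reviews the VSGA and the A-VSGA and defines the C-VSGA. Section~\ref{sec:results} states the two theorems and applies them to the models of Ref.~\cite{chu}. Section~\ref{sec:conclusion} discusses the limitations. The proofs are in the appendices.

\section{Methods}\label{sec:methods}

We consider the Langevin equation in $\R^d$ with a standard Wiener process $W$ and noise intensity $D>0$,
\begin{equation}
dX_t=f(X_t,t)\,dt+\sqrt{2D}\,dW_t. \label{eq:sde}
\end{equation}
Its PDF obeys the Fokker--Planck equation (FPE)
\begin{equation}
\partial_tP=\Lh_tP,\qquad \Lh_tP=-\nabla\cdot(fP)+D\nabla^2P. \label{eq:fpe}
\end{equation}
Let $\Omega_a=\{z\in\mathbb{C}^d:|\mathrm{Im}\,z_j|<a(1+|\mathrm{Re}\,z_j|)\text{ for all }j\}$. We fix constants $0<a\le1/4$, $M,\alpha,t_0>0$, and $0<\gamma<\min\{1/2,\alpha/(4D)\}$, and assume the following for $t\ge-t_0$.
\begin{itemize}
\item[(A1)] The drift is measurable in $t$, holomorphic in $z\in\Omega_a$, and real on $\R^d$, with $|f(z,t)|\le M(1+|z|)$.
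\item[(A2)] $x\cdot f(x,t)\le M-\alpha|x|^2$ for $x\in\R^d$.
\item[(A3)] $\int P(x,-t_0)^2e^{2\gamma|x|^2}dx\le M$.
\end{itemize}
The drift need not be a gradient or be continuous in time. We approximate $P$ for $t\ge0$.

Starting at $-t_0$ is a way of stating the regularity of $P(\cdot,0)$. Every finite Gaussian mixture with positive weights is an admissible $P(\cdot,0)$. Indeed, take $f=-x$ on $[-t_0,0)$. A Gaussian of covariance $\Sigma$ then arises from one of covariance $e^{2t_0}\Sigma-D(e^{2t_0}-1)\mathbf{1}$. This matrix is positive definite for small $t_0$, and (A3) holds for small $\gamma$.

Throughout, $c$ and $C$ denote positive constants that depend only on $d,D,a,M,\alpha,\gamma,t_0$ and may change from line to line.

\subsection{VSGA and A-VSGA}

The VSGA writes the PDF as
\begin{equation}
\sum_{m=1}^{N_B}r_m\exp(-x^\top\mathbf{A}_mx+b_m^\top x),\qquad \mathbf{A}_m>0. \label{eq:ansatz}
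\end{equation}
It chooses the time derivative $\Theta$ of this expression to minimize the $L^2$ norm of the FPE residual, subject to $\int\Theta\,dx=0$. For a rational drift, the A-VSGA first multiplies the residual by the square of the denominator, so that only Gaussian moments appear. In both methods, the equations for the parameters become singular when two Gaussians merge or a weight vanishes. Neither method constrains the signs of the weights.

\subsection{Constrained Variational Superposed Gaussian Approximation (C-VSGA)}

For an integer $n\ge1$, take the one-dimensional normal densities with
\begin{equation}
\text{mean }\ \frac{2^ki}{n},\qquad\text{variance }\ \frac{4^k}{n},\qquad i,k\in\mathbb{Z},\quad |i|\le2n,\quad 1\le4^k\le n. \label{eq:basis}
\end{equation}
Let $\phi_1,\dots,\phi_{N_B}$ be all their $d$-fold products, so that
\begin{equation}
N_B=\big[(4n+1)(1+\lfloor\log_4n\rfloor)\big]^d. \label{eq:NB}
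\end{equation}
This basis does not depend on the drift. Let $\cK$ be the set of mixtures $u=\sum_mr_m\phi_m$ with $r_m\ge0$ and $\sum_mr_m=1$. We measure errors in the Hilbert space $H$ with
\begin{equation}
\langle u,v\rangle=\int u\,v\,w\,dx,\qquad w(x)=e^{\gamma|x|^2},\qquad\|v\|^2=\langle v,v\rangle .
\end{equation}
This norm controls the $L^1$ norm $\|v\|_1$ and all moments.

The C-VSGA selects, among the velocities that keep $u$ in $\cK$, the one with the least residual:
\begin{equation}
\dot u=\operatorname*{arg\,min}_{\Theta}\|\Theta-\Lh_tu\|^2,\qquad \Theta=\sum_m\vartheta_m\phi_m,\quad\sum_m\vartheta_m=0,\quad\vartheta_m\ge0\ \text{ if } r_m=0. \label{eq:method}
\end{equation}
For a Lipschitz curve in $\cK$, this is equivalent to the variational inequality
\begin{equation}
\langle\dot u-\Lh_tu,\,v-u\rangle\ge0\qquad\text{for all }v\in\cK\text{ and almost all }t. \label{eq:vi}
\end{equation}
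To see this, note that wherever $u$ is differentiable, both $\dot u$ and $-\dot u$ are admissible velocities. Equation~\eqref{eq:vi} then gives $\langle\dot u-\Lh_tu,\dot u\rangle=0$. Together with Eq.~\eqref{eq:vi}, this characterizes the projection onto the cone of admissible velocities.

Equation~\eqref{eq:method} is a convex quadratic program with the matrices
\begin{equation}
S_{ml}=\langle\phi_m,\phi_l\rangle,\qquad B_{ml}(t)=\int\nabla(w\phi_m)\cdot(f\phi_l-D\nabla\phi_l)\,dx. \label{eq:matrices}
\end{equation}
For a driven system $f=f_0(x)+I(t)$, we have $B(t)=B^{(0)}+\sum_jI_j(t)B^{(j)}$. All integrals are therefore evaluated once, before the evolution starts, whatever the form of $f_0$.

\begin{proposition}\label{prop:exist}
For every $n$ and every $u(0)\in\cK$, Eq.~\eqref{eq:vi} has a unique Lipschitz solution $u:[0,\infty)\to\cK$, and $\|\dot u\|\le\|\Lh_tu\|$. Moreover, for all $v=\sum_mr_m\phi_m\in\cK$,
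\begin{equation}
\sum_mr_m\|\phi_m\|\le N_B^{1/2}\|v\|,\qquad\|\Lh_tv\|\le CnN_B^{1/2}\|v\|. \label{eq:inverse}
\end{equation}
\end{proposition}

Equation~\eqref{eq:inverse} is the reason why non-orthogonality does no harm: Gaussians with non-negative weights cannot cancel each other.

To cover inexact computations, we call a Lipschitz curve $u$ in $\cK$ an \emph{$\varepsilon$-solution} if, for almost all $t$,
\begin{equation}
\langle\dot u-\Lh_tu,\,v-u\rangle\ge-\varepsilon^2\|v\|\quad\text{for all }v\in\cK,\qquad\|\dot u\|\le N_B^2\|u\|. \label{eq:eps}
\end{equation}
For large $n$, the exact solution of Eq.~\eqref{eq:vi} is a $0$-solution. By Eq.~\eqref{eq:inverse}, it is enough to verify the first condition at the vertices $v=\phi_m$, with $\varepsilon^2N_B^{-1/2}$ in place of $\varepsilon^2$. Both conditions can thus be checked from $r$, $\dot r$, $S$, and $B$.

\section{Results}\label{sec:results}

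\subsection{Convergence and Optimality}

\begin{theorem}\label{thm:upper}
Assume (A1)--(A3). There are positive constants $c,C,n_0,\varepsilon_0$, depending only on $d,D,a,M,\alpha,\gamma,t_0$, such that the following hold for $n\ge n_0$.

(i) $\dist_H(P(t),\cK)\le Ce^{-cn}$ for all $t\ge0$.

(ii) Every $\varepsilon$-solution with $\|u(0)-P(0)\|+\varepsilon\le\varepsilon_0$ satisfies
\begin{equation}
\|u(t)-P(t)\|\le C\big(e^{-ct}\|u(0)-P(0)\|+\varepsilon+e^{-cn}\big)\qquad\text{for all }t\ge0. \label{eq:main}
\end{equation}
In particular, the C-VSGA started from the point of $\cK$ nearest to $P(0)$ satisfies
\begin{equation}
\sup_{t\ge0}\|u(t)-P(t)\|\le C\exp\left(-c\,\frac{N_B^{1/d}}{\log N_B}\right). \label{eq:rate}
\end{equation}
\end{theorem}

The condition number of $S$ does not enter these bounds.

Part (i) does not follow from analyticity alone, because the weights must be non-negative. We write $P(t)$, up to an exponentially small remainder, as an average of localized functions $e^F$ with $F$ holomorphic and not too large. A saddle-point argument shows that each such function is exponentially close to a positive Gaussian mixture. Convexity of $\cK$ then gives the claim.

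In part (ii), an energy estimate alone gives a bound that grows like $e^{Ct}$. To remove this growth, we show that $P(t)\pm\delta h$ is also exponentially close to $\cK$, for a dense family of perturbations $h$ and for $\delta$ independent of $n$ and $t$. As a consequence, the force exerted by the constraint along each $h$ is quadratic in the error. The error then inherits the relaxation of the exact FPE.

The second theorem shows that moving the Gaussians, or allowing negative weights, cannot improve the worst-case rate.

\begin{theorem}\label{thm:lower}
Fix $d\ge1$ and $D>0$. For every sufficiently large $N_B$, there is a time-independent rational drift with $|f(z)+z|\le1$ on $\Omega_{1/4}$ whose stationary PDF $P$ satisfies
\begin{equation}
\|P-v\|_1\ge\exp\left(-C\,\frac{N_B^{1/d}}{\log N_B}\right)
\end{equation}
for every $v$ of the form \eqref{eq:ansatz} with real $r_m$, $b_m$, and $\mathbf{A}_m$. Here $C$ depends only on $d$ and $D$. These drifts and PDFs satisfy (A1)--(A3) with constants independent of $N_B$.
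\end{theorem}

The two theorems show that $[\log(1/\epsilon)\log\log(1/\epsilon)]^d$ is the exact order of the number of Gaussians needed for accuracy $\epsilon$ over this class. In particular, the logarithm in Eq.~\eqref{eq:rate} cannot be removed.

\subsection{Gene Regulatory System}

The first model of Ref.~\cite{chu} has the drift
\begin{equation}
f(x,t)=\frac{k_fx^2}{x^2+K_d}-k_dx+R_{\mathrm{bas}}+I(t)
\end{equation}
on the whole line, with $k_f=6$, $k_d=1$, $K_d=10$, and $R_{\mathrm{bas}}=0.4$. Its poles $\pm i\sqrt{K_d}$ lie outside the closure of $\Omega_{1/4}$, and the Hill term is bounded on that set. Hence (A1) and (A2) hold with $\alpha=k_d/2$ for every bounded measurable input. This includes the chaotic input of Ref.~\cite{chu}, which is read off a bounded R\"ossler orbit. For every $D>0$, the error is therefore at most $Ce^{-cN_B/\log N_B}$ at all times. The constants depend on the input only through $\sup_t|I(t)|$.

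The matrices are available in closed form. Since $(x^2+K_d)^{-1}=K_d^{-1/2}\,\mathrm{Im}\,(x-i\sqrt{K_d})^{-1}$, Eq.~\eqref{eq:matrices} reduces to Gaussian moments and to
\begin{equation}
\int_{-\infty}^{\infty}\frac{e^{-\beta(x-x_0)^2}}{x-z}\,dx=i\pi\,e^{-\zeta^2}\operatorname{erfc}(-i\zeta),\qquad\zeta=\sqrt\beta\,(z-x_0),\quad\mathrm{Im}\,z>0 .
\end{equation}
Partial fractions and derivatives in $z$ give the same reduction for any one-dimensional rational drift without real poles.

\subsection{Soft Bistable System}

The second model of Ref.~\cite{chu} has the drift
\begin{equation}
f(x,t)=-\frac x2+\tanh x+I(t).
\end{equation}
The A-VSGA replaces $\tanh x$ by its $[3/3]$ Pad\'e approximant, which grows like $x/6$. For $I=0$, this changes the leading term of $\log P$ in the stationary tail from $-x^2/(4D)$ to $-x^2/(6D)$. Adding Gaussians cannot remove an error in the model itself.

The C-VSGA needs no such replacement. The poles of $\tanh z$ lie on the imaginary axis with $|z|\ge\pi/2$, and $|\tanh z|\le\coth|\mathrm{Re}\,z|$. Thus $\tanh z$ is bounded on $\Omega_{1/4}$, and Theorem~\ref{thm:upper} applies to the original equation with $\alpha=1/4$. The only non-elementary integrals, $\int(w\phi_m)'\phi_l\tanh x\,dx$, do not depend on time.

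The same reasoning, with a smaller $a$ if necessary, covers $d$-dimensional networks with linear degradation. Their production rates may be sums of products of hyperbolic tangents and even-order Hill functions of single variables.

\section{Conclusion}\label{sec:conclusion}

We have replaced the variational equations of the A-VSGA by a variational inequality for non-negative weights. The resulting method cannot break down, always returns a PDF, and handles non-polynomial drifts without modifying them. Its error decays at the best rate that Gaussian superpositions can achieve over the class considered, and it does not accumulate in time.

The analysis has several limitations. It requires additive noise and a drift of linear growth, so it excludes the quartic double well. The constants are not explicit, and we have not tracked their dependence on $D$ or $d$. The lower bound is a worst-case statement with a drift that depends on $N_B$, and a particular system may be easier. The theorems are asymptotic and count basis functions. They do not bound the cost of time stepping, and they do not exclude that a few moving Gaussians are more economical at low accuracy. No numerical experiments are reported here.

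\appendix

\section{Basic Estimates}

After decreasing $a$, Cauchy's estimate allows us to assume that the first derivatives of $f$ are also bounded by $C(1+|z|)$ on $\Omega_a$. We put $\tau=t_0/2$.

Let $V$ be the space with norm $\|v\|_V^2=\|\nabla v\|^2+\|(1+|x|)v\|^2$. It is compactly embedded in $H$. The form $\langle\Lh_tv,h\rangle=\int(fv-D\nabla v)\cdot\nabla(wh)\,dx$ is bounded on $V\times V$, uniformly in $t$. Integration by parts gives
\begin{equation}
\langle\Lh_tv,v\rangle=-D\|\nabla v\|^2+\int v^2w\left[D\gamma d+2D\gamma^2|x|^2+\gamma x\cdot f-\tfrac12\nabla\cdot f\right]dx .
\end{equation}
By (A2), the bracket is at most $C-c|x|^2$. Compactness gives $\|v\|\le\eta\|v\|_V+C_\eta\|v\|_1$ for every $\eta>0$. Therefore
\begin{equation}
\langle\Lh_tv,v\rangle\le-c\|v\|_V^2+C\|v\|_1^2\le-c\|v\|_V^2+C\|v\|^2. \label{eq:garding}
\end{equation}
The same holds with $2\gamma$ in place of $\gamma$, because $\gamma<\alpha/(4D)$.

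By the standard theory \cite{lions,bkrs}, the FPE has a propagator $U(t,s)$ on $H$. Its solutions are locally in $L^2(V)\cap H^1(V^*)$ and are given by the transition density of Eq.~\eqref{eq:sde}. In particular, $U$ is an $L^1$ contraction, and Eq.~\eqref{eq:garding} implies
\begin{equation}
\|U(t,s)v\|\le e^{-c(t-s)}\|v\|+C\|v\|_1. \label{eq:LY}
\end{equation}

\begin{lemma}\label{lem:basic}
(a) $\int P^2w^2dx\le C$ for $t\ge-t_0$. For some $q>2$, also $\|P(t)\|_{L^q}\le C$ for $t\ge0$.

(b) The transition density from $y$ to $x$ over a time $\tau$ is at least $ce^{-C(|x|^2+|y|^2)}$, and $P(x,t)\ge ce^{-C|x|^2}$ for $t\ge-\tau$.

(c) If $\int v\,dx=0$, then $\|U(t,s)v\|\le Ce^{-c(t-s)}\|v\|$.
\end{lemma}

\begin{proof}
(a) The first bound is Eq.~\eqref{eq:LY} for the weight $w^2$. It gives $\|fP\|_{L^2}\le C$. Now use Duhamel's formula for the heat semigroup on $[t-\tau,t]$. The $L^2\to L^q$ norm of $\nabla e^{sD\nabla^2}$ is at most $Cs^{-1/2-(d/2)(1/2-1/q)}$, which is integrable at $s=0$ when $q$ is close to $2$.

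(b) Shift the time interval to $[0,\tau]$. By Girsanov's theorem, the transition density is the heat kernel times the expectation of
\[
\exp\left[\frac1{2D}\int f\cdot dY-\frac1{4D}\int|f|^2ds\right]
\]
over the Brownian bridge $dY=(x-Y)(\tau-s)^{-1}ds+\sqrt{2D}\,dW$ with $Y_0=y$. The root mean square of $x-Y_s$ is at most $C(1+|x|+|y|)\sqrt{\tau-s}$. Hence the exponent has mean at least $-C(1+|x|^2+|y|^2)$, and Jensen's inequality gives the first bound. Integrating it against $P(y,t-\tau)$ and using (a) gives the second.

(c) Let $\|v\|\le1$ and $v_t=U(t,s)v$, so that $\|v_t\|\le C$. Suppose $\|v_t\|_1\ge\eta$. Then the positive and negative parts of $v_t$ each have mass at least $\eta/4$ in a ball whose radius depends only on $\eta$. By (b), their images after a time $\tau$ have a common lower bound $c_\eta e^{-C|x|^2}$. The $L^1$ norm therefore drops by a fixed amount, and it is below $\eta$ after a time depending only on $\eta$. Taking $\eta$ small and applying Eq.~\eqref{eq:LY}, we get $\|v_t\|\le1/2$ after a fixed time. Iteration proves (c).
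\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Since $\langle\phi_m,\phi_l\rangle\ge0$, we have $\sum_mr_m^2\|\phi_m\|^2\le\|v\|^2$. The Cauchy--Schwarz inequality gives the first part of Eq.~\eqref{eq:inverse}.

Consider a factor of $\phi_m$ with mean $y$ and variance $\sigma^2$, so that $|y|\le2\sqrt n$ and $1/n\le\sigma^2\le1$. Under the probability density $\phi_m^2w/\|\phi_m\|^2$, the corresponding coordinate $x$ is normal with mean $y/(1-\gamma\sigma^2)$ and variance at most $\sigma^2$. Thus $x$ and $(x-y)/\sigma^2$ have fourth moments of order at most $n^2$. The function $|\Lh_t\phi_m|/\phi_m$ is bounded by $Cn$ plus a constant times the sum of the squares of these variables. Hence $\|\Lh_t\phi_m\|\le Cn\|\phi_m\|$, and the second part of Eq.~\eqref{eq:inverse} follows.

In the finite-dimensional span of the $\phi_m$, Eq.~\eqref{eq:vi} is the flow of the subdifferential of the indicator of $\cK$, perturbed by a linear map that is bounded and measurable in $t$. Such a flow has a unique absolutely continuous global solution for each initial point in $\cK$ \cite[Ch.~III]{brezis}. Since $\dot u$ is the projection of $\Lh_tu$ onto a convex cone, $\|\dot u\|\le\|\Lh_tu\|$, and $u$ is Lipschitz.
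\end{proof}

\section{Local Expansion with Non-negative Weights}

Let $G(\xi)=(n/2\pi)^{d/2}e^{-n|\xi|^2/2}$, and let $|\cdot|_\infty$ be the maximum norm.

\begin{lemma}\label{lem:local}
Let $0<\rho\le1$. There is $\eta\in(0,\rho^2/64]$ such that the following holds for large $n$, with all constants depending only on $\rho$ and $d$. Let $F$ be holomorphic for $|z|_\infty<4\rho$ and real at real points, with $|F|\le\eta n$. Let $\kappa$ be the maximum of $e^{F(\xi)}$ over real $\xi$ with $\rho/4\le|\xi|_\infty\le\rho$. Then, on any translate of the lattice $n^{-1}\mathbb{Z}^d$, there are weights $r_y\ge0$ supported in $|y|_\infty\le\rho/4$ such that
\begin{equation}
\Big|e^{F(\xi)}\mathbf{1}_{|\xi|_\infty\le\rho/2}-\sum_yr_yG(\xi-y)\Big|\le Cn^d\times
\begin{cases}\kappa+e^{-n\rho^2/16},&|\xi|_\infty\le\rho/2,\\ e^{-n|\xi|_\infty^2/16},&|\xi|_\infty>\rho/2.\end{cases}
\label{eq:local}
\end{equation}
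\end{lemma}

\begin{proof}
For $|y|_\infty\le2\rho$, define the real number
\[
Q(y)=\int_{[-\rho,\rho]^d}e^{F(y+iv)}G(v)\,dv,\qquad|Q(y)|\le e^{\eta n}.
\]

\emph{Step 1: the weights $n^{-d}Q(y)$ reproduce $e^F$.} First let $d=1$ and $|\xi|\le\rho$, and let $h$ be holomorphic with $|h|\le1$ on the disc of radius $4\rho$. Put
\[
\mathcal{A}(y)=G(\xi-y)\int_{-\rho}^\rho h(y+iv)G(v)\,dv .
\]
Let $y_\pm$ be the half-lattice points that flank the lattice points in $[-2\rho,2\rho]$. Apply the residue theorem with the cotangent kernel on the rectangle $[y_-,y_+]+i[-\rho/2,\rho/2]$. It expresses $n^{-1}\sum_y\mathcal{A}(y)-\int_{y_-}^{y_+}\mathcal{A}\,dy$ as a boundary integral of $\mathcal{A}$ against a kernel of modulus at most $1$ on the vertical sides and $2e^{-\pi n\rho}$ on the horizontal sides. On the vertical sides $|\mathrm{Re}\,y-\xi|\ge3\rho/4$, so $|\mathcal{A}|\le\sqrt n\,e^{-5n\rho^2/32}$. On the horizontal sides $|\mathcal{A}|\le\sqrt n\,e^{n\rho^2/8}$. The difference is therefore $O(e^{-n\rho^2/8})$.

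Next, $\int\mathcal{A}\,dy$ is the integral of $h$ over a rectangle against a rotationally symmetric Gaussian centered at $\xi$. The rectangle contains the disc of radius $3\rho/4$ about $\xi$. By the mean value property, the integral is $h(\xi)+O(e^{-9n\rho^2/32})$.

Applying this estimate to one variable at a time gives, in any dimension,
\begin{equation}
\Big|e^{F(\xi)}-n^{-d}\sum_{|y|_\infty\le2\rho}Q(y)G(\xi-y)\Big|\le Ce^{\eta n-n\rho^2/8},\qquad|\xi|_\infty\le\rho. \label{eq:reproduce}
\end{equation}

\emph{Step 2: $Q$ is almost non-negative.} The integrand of $Q(y)$ is $(n/2\pi)^{d/2}e^{\Phi(y+iv)}$, where $\Phi(z)=F(z)+\frac n2(z-y)\cdot(z-y)$. The first and second derivatives of $F$ are at most $C\eta n$ for $|z|_\infty\le3\rho$. For small $\eta$, the map $z\mapsto y-\nabla F(z)/n$ is thus a contraction of the real ball $|z-y|\le\rho/2$. Its fixed point $z_*$ is a real critical point of $\Phi$.

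Move the real part of the contour from $y$ to $z_*$, one coordinate at a time. On each connecting piece some $|v_j|$ equals $\rho$, so $\mathrm{Re}\,\Phi\le\eta n-3n\rho^2/8$. On the new contour,
\[
\Phi(z_*+iv)=\Phi(z_*)-\tfrac n2|v|^2+\Phi_1(v),\qquad|\Phi_1(v)|\le C\eta n|v|^2 .
\]
For small $\eta$ and large $n$,
\[
\int_{[-\rho,\rho]^d}G\,|e^{\Phi_1}-1|\,dv\le(1-2C\eta)^{-d/2}-1\le\tfrac14,\qquad\int_{[-\rho,\rho]^d}G\,dv\ge\tfrac12 .
\]
Since $\Phi(z_*)$ is real, the new integral has positive real part. Therefore $Q(y)\ge-Cn^{d/2}e^{\eta n-3n\rho^2/8}$. With $r_y=n^{-d}\max\{Q(y),0\}$ in place of $n^{-d}Q(y)$, the left side of Eq.~\eqref{eq:reproduce} is at most $e^{-n\rho^2/16}$.

\emph{Step 3: removal of the outer weights.} For $\rho/4<|y|_\infty\le\rho$, evaluate the last estimate at $\xi=y$. Positivity gives $r_yG(0)\le\kappa+e^{-n\rho^2/16}$, and there are at most $Cn^d$ such points. The total weight is at most $Ce^{\eta n}$. Hence the points with $|y|_\infty>\rho$ contribute at most $Cn^{d/2}e^{\eta n-n\rho^2/8}$ on $|\xi|_\infty\le\rho/2$. Discarding both groups gives the first case of Eq.~\eqref{eq:local}.

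For $|\xi|_\infty>\rho/2$, the remaining points satisfy $|\xi-y|\ge|\xi|_\infty/2$, and $\eta n\le n|\xi|_\infty^2/16$. This gives the second case.
\end{proof}

\section{Approximation of the PDF and of Its Perturbations}

For a constant $A$ chosen below, let $\cT$ be the space of functions $h=\Pi(x)e^{-(A+1)|x|^2}$, where $\Pi$ is a real polynomial and $\int h\,dx=0$. Hermite functions are dense in the Schwartz space, so $\cT$ is dense in $V_0=\{v\in V:\int v\,dx=0\}$.

\begin{proposition}\label{prop:approx}
For each $h\in\cT$ there is $\delta_h>0$, depending only on $h$ and the constants in (A1)--(A3), $d$, and $D$, such that
\[
\dist_H(P(t)\pm\delta_hh,\cK)\le Ce^{-cn}\qquad(t\ge0,\ n\ge n_0).
\]
The constants $c,C,n_0$ do not depend on $h$.
\end{proposition}

The case $h=0$ is Theorem~\ref{thm:upper}(i).

\begin{proof}
Fix $t\ge0$ and put $s_0=t-\tau$. We use two parameters, $\Lambda=\lfloor\eta_1n\rfloor$ and $\mu=\eta_2n$. The constants $0<\eta_1\ll\eta_2\ll1$ are chosen in Step 5, and the constants in Steps 1--4 do not depend on them.

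\emph{Step 1: the perturbation as a bounded weight on paths.} Let $g(z)=e^{-Az\cdot z}$ and
\[
\Xi(z,s)=A'+\frac{\Lh_sg}{g}=A'+D(4A^2z\cdot z-2Ad)+2Az\cdot f-\nabla\cdot f .
\]
On $\Omega_a$ we have $\mathrm{Re}(z\cdot z)\ge|z|^2/2-d$. Choose $A$ large and then $A'$ large. Then $\mathrm{Re}\,\Xi\ge0$ on $\Omega_a$, and $g(x)\le CP(x,s_0)$ on $\R^d$ by Lemma~\ref{lem:basic}(b). For a continuous path $Y$ in $\Omega_a$ with real starting point, define
\[
\Psi(Y)=\delta\,e^{A'\tau}\,\frac{g(Y_{s_0})}{P(Y_{s_0},s_0)}\,\exp\left[-\int_{s_0}^t\Xi(Y_s,s)\,ds\right]\Pi(Y_t)e^{-Y_t\cdot Y_t}.
\]
There is $\delta_h>0$ such that $|\Psi|\le1/2$ on all such paths when $\delta=\pm\delta_h$.

The function $e^{-A'(s-s_0)}g$ solves $\partial_sv=\Lh_sv-\Xi v$. By the Feynman--Kac formula, $p=P(t)+\delta h$ therefore satisfies
\begin{equation}
\int\varphi\,p\,dx=\E\big[(1+\Psi(X))\,\varphi(X_t)\big] \label{eq:FK}
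\end{equation}
for bounded measurable $\varphi$. In particular, $p$ is a PDF with $p\le2P(t)$.

\emph{Step 2: an adapted length scale.} Let $s_i=s_0+i\tau/\Lambda$. Define the piecewise linear adapted process $\bar X$ by $\bar X_{s_0}=X_{s_0}$ and $\bar X_{s_i}=X_{s_{i-1}}$ for $1\le i\le\Lambda$. Let $T_*$ be the first time in $[s_0,t]$ at which
\[
|X_s|\ge\sqrt\Lambda,\qquad\text{or}\qquad|X_s-\bar X_s|\ge1,\qquad\text{or}\qquad\int_{s_0}^s|\bar X'|^2\ge C_1\Lambda .
\]
Let $\cE_1$ be the event that there is no such time, and put $T_*=t$ on it.

For a large enough constant $C_1$, we have $\mathbb{P}(\cE_1^c)\le Ce^{-c\Lambda}$. Indeed, Gronwall's inequality gives $\sup|X|\le C(1+|X_{s_0}|+\sup|W_s-W_{s_0}|)$, and the right side has Gaussian tails by Lemma~\ref{lem:basic}(a). This handles the first condition. When $\sup|X|<\sqrt\Lambda$, the drift moves $X$ by at most $C\Lambda^{-1/2}$ in each cell $[s_i,s_{i+1}]$. The noise oscillates by more than $1/4$ in some cell with probability at most $C\Lambda e^{-c\Lambda}$. This handles the second condition. Finally, $\int|\bar X'|^2\le C\Lambda+C\chi^2$, where $\chi^2$ is a chi-square variable with $d\Lambda$ degrees of freedom. This handles the third.

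Define
\[
\theta_j(s)=\frac{s-s_0}{\tau}\,\big(1+|\bar X_{s,j}|\big).
\]
Before $T_*$ we have $\theta_j\le2(1+|X_{s,j}|)$, and $\int_{s_0}^{T_*}|\theta'|^2\le C\Lambda$. On $\cE_1$,
\begin{equation}
\max\{1,|X_{t,j}|\}\le\theta_j(t)\le\sqrt\Lambda+2. \label{eq:theta}
\end{equation}

\emph{Step 3: a holomorphic Girsanov factor.} Write $\theta\zeta$ for the componentwise product. For complex $\zeta$ with $|\zeta|_\infty\le a/4$, the path $X+\theta\zeta$ stays in $\Omega_a$ before $T_*$. Put
\[
b_s(\zeta)=\frac{\theta'(s)\zeta+f(X_s,s)-f(X_s+\theta(s)\zeta,s)}{\sqrt{2D}}\,\mathbf{1}_{s<T_*},\qquad
\log Z(\zeta)=-\int_{s_0}^tb\cdot dW-\frac12\int_{s_0}^tb\cdot b\,ds .
\]
Then $b_s$ is holomorphic in $\zeta$ with $b_s(0)=0$, and $|b_s|\le\beta_s=C(|\theta'(s)|+\sqrt\Lambda)\mathbf{1}_{s<T_*}$. Moreover, $\int\beta_s^2ds\le C\Lambda$ on every path. The Schwarz lemma gives $\int|b_s(\zeta)|^2ds\le C\Lambda|\zeta|^2$. For real $\zeta$, it follows that
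\begin{equation}
\E Z(\zeta)=1,\qquad\E Z(\zeta)^2\le e^{C\Lambda|\zeta|^2}. \label{eq:Z}
\end{equation}

For real $\zeta$, let $Y^\zeta$ be the strong solution of Eq.~\eqref{eq:sde} that starts from $X_{s_0}$ and is driven by $W+\int b\,ds$. By pathwise uniqueness, $Y^\zeta=X+\theta\zeta$ up to time $T_*$. By Girsanov's theorem, the law of $Y^\zeta$ under $Z(\zeta)\mathbb{P}$ is the law of $X$ under $\mathbb{P}$. Hence Eq.~\eqref{eq:FK} becomes
\begin{equation}
\int\varphi\,p\,dx=\E\big[Z(\zeta)\,(1+\Psi(Y^\zeta))\,\varphi(Y^\zeta_t)\big]. \label{eq:shift}
\end{equation}

Expand $b_s(\zeta)=\sum_{|\nu|\ge1}b_{s,\nu}\zeta^\nu$ over multi-indices. The coefficients are real, and $|b_{s,\nu}|\le\beta_s(4/a)^{|\nu|}$. The exponential martingale inequality gives
\[
\mathbb{P}\left(\Big|\int b_\nu\cdot dW\Big|>|\nu|\Lambda(4/a)^{|\nu|}\right)\le2e^{-c|\nu|^2\Lambda}.
\]
Let $\cE$ be the part of $\cE_1$ on which none of these events occurs. Then $\mathbb{P}(\cE^c)\le Ce^{-c\Lambda}$. On $\cE$, the power series defines a version of $\log Z$ that is holomorphic for $|\zeta|_\infty<a/8$ and bounded there by $C\Lambda$.

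\emph{Step 4: $p$ as an average of localized functions.} Put $\rho=a/64$, and let $\Gamma_\mu$ be the centered normal density with covariance $\mu^{-1}\mathbf{1}$. On $\cE$, let $k_j\ge0$ be the least integer with $2^{k_j}\ge\theta_j(t)$. Introduce a variable $\xi$ by
\[
x_j=X_{t,j}+2^{k_j}\xi_j,\qquad\zeta_j=\ell_j\xi_j,\qquad\ell_j=2^{k_j}/\theta_j(t)\in[1,2),
\]
so that $x=X_t+\theta(t)\zeta$. Define the random functions
\[
F(\xi)=\log\Big[\Gamma_\mu(\zeta)\,Z(\zeta)\,\big(1+\Psi(X+\theta\zeta)\big)\prod_j\ell_j\Big],\qquad
\tilde p(x)=e^{F(\xi)}\,\mathbf{1}_{|\xi|_\infty\le\rho/2}\prod_j2^{-k_j}.
\]
The logarithm is taken factor by factor, which is possible because $|\Psi|\le1/2$. The function $F$ is holomorphic for $|\xi|_\infty<4\rho$ and real at real points. In the notation of Lemma~\ref{lem:local},
\begin{equation}
|F|\le C(\mu+\Lambda),\qquad\kappa\le C\mu^{d/2}e^{C\Lambda-\mu\rho^2/32}. \label{eq:Fbound}
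\end{equation}

Let $p_*=\E[\mathbf{1}_{\cE}\,\tilde p\,]$. For $\varphi\ge0$, multiply Eq.~\eqref{eq:shift} by $\Gamma_\mu(\zeta)$ and integrate over $|\zeta|_\infty\le\rho$. Keeping only the part with $\cE$ and $|\xi|_\infty\le\rho/2$ yields $\int\varphi\,p_*\,dx$. Hence $0\le p_*\le p$.

The part that we keep includes all $|\zeta|_\infty\le\rho/2$. Equation~\eqref{eq:Z} and the Cauchy--Schwarz inequality therefore give
\[
\|p-p_*\|_1\le Ce^{-c\mu}+2\,\mathbb{P}(\cE^c)^{1/2}\int\Gamma_\mu(\zeta)\,e^{C\Lambda|\zeta|^2}d\zeta\le Ce^{-c\Lambda},
\]
provided that $\mu/\Lambda$ exceeds a fixed constant. The function $v=p-p_*$ lies between $0$ and $2P(t)$. We have $\|v\|^2\le\|v\|_{L^2}\|vw\|_{L^2}$, and $\|v\|_{L^2}$ interpolates between $\|v\|_1$ and $\|v\|_{L^q}$. Lemma~\ref{lem:basic}(a) now gives
\begin{equation}
\|p-p_*\|\le Ce^{-c\Lambda}. \label{eq:remainder}
\end{equation}

\emph{Step 5: expansion in the basis.} Choose $\eta_2$ so small that Eq.~\eqref{eq:Fbound} gives $|F|\le\eta n$ whenever $\Lambda\le\mu$. Apply Lemma~\ref{lem:local} on the lattice $y_j=i_j/n-2^{-k_j}X_{t,j}$, $i_j\in\mathbb{Z}$. By Eq.~\eqref{eq:theta}, the points with $|y|_\infty\le\rho/4$ have $|i_j|\le2n$. Also, $4^{k_j}\le n$ if $\eta_1\le1/8$ and $n$ is large. Each function $G(\xi-y)\prod_j2^{-k_j}$ is therefore one of the $\phi_m(x)$.

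We obtain a non-negative combination $\tilde v$ of the $\phi_m$. Its weights are bounded and, being given by explicit formulas, measurable. Since $w(x)\le e^{C\Lambda(1+|\xi|^2)}$, Eqs.~\eqref{eq:local} and \eqref{eq:Fbound} give, for small $\eta_1$,
\[
\|\tilde p-\tilde v\|\le Cn^{2d}e^{C\Lambda}\big(e^{-\mu\rho^2/32}+e^{-n\rho^2/128}\big).
\]
Fix $\eta_1$ so small relative to $\eta_2$ that the right side is at most $Ce^{-cn}$ and Step 4 applies.

Then $v_*=\E[\mathbf{1}_{\cE}\,\tilde v\,]$ is a non-negative combination of the $\phi_m$. By Eq.~\eqref{eq:remainder}, $\|p-v_*\|\le Ce^{-cn}$. Its mass is $1+O(e^{-cn})$ and $\|p\|\le C$. Dividing $v_*$ by its mass gives the required element of $\cK$.
\end{proof}

\section{Error Bound for All Times}

Fix $h_1,h_2,\ldots\in\cT$ whose span is dense in $V_0$. The next lemma says that finitely many components of a forcing term control the response, up to a small multiple of a stronger norm.

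\begin{lemma}\label{lem:compact}
For all $T,\eta>0$, there is an integer $J$ with the following property. Let $f$ satisfy (A1) and (A2). On an interval $[s,s+T]$, let $z\in L^2(V_0)\cap H^1(V^*)$ solve $\dot z=\Lh_tz+R$ with $z(s)=0$ and $R\in L^2(H)$. Then
\begin{equation}
\|z\|_{L^2(H)}\le\eta\|z\|_{L^2(V)}+J\sum_{i\le J}\int_s^{s+T}|\langle R,h_i\rangle|\,dt. \label{eq:compact}
\end{equation}
\end{lemma}

\begin{proof}
Suppose not, and shift the intervals to $[0,T]$. Then there are $f_k,z_k,R_k$ with $\|z_k\|_{L^2(H)}=1$, $\|z_k\|_{L^2(V)}\le1/\eta$, and $\int|\langle R_k,h_i\rangle|\,dt\le1/k$ for $i\le k$. Writing $\Lh^{(k)}$ for the operator with drift $f_k$, we have
\begin{equation}
\langle z_k(t),h_i\rangle=\int_0^t\langle\Lh^{(k)}z_k,h_i\rangle\,dt'+O(1/k). \label{eq:weak}
\end{equation}
The integrals on the right are equicontinuous in $t$. Along a subsequence, the left side thus converges uniformly for each $i$.

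By compactness and density, for every $\eta'>0$ there is $J'$ such that $\|v\|\le\eta'\|v\|_V+J'\sum_{i\le J'}|\langle v,h_i\rangle|$ on $V_0$. Hence $z_k$ converges strongly in $L^2(H)$, and weakly in $L^2(V)$, to some $z$ with $\|z\|_{L^2(H)}=1$.

Along a further subsequence, $f_k/(1+|x|)$ converges weak-$*$ in $L^\infty$ to $f_\infty/(1+|x|)$. Passing to the limit in Eq.~\eqref{eq:weak} gives $\langle z(t),h\rangle=\int_0^t\langle\Lh^{(\infty)}z,h\rangle\,dt'$ for all $h\in V_0$. Both sides vanish for $h=1/w$, so the identity holds for all $h\in V$. Thus $z$ solves the FPE with drift $f_\infty$ and zero initial value.

Equation~\eqref{eq:garding} is affine in $f$, so it survives the weak-$*$ limit for almost all $t$. Gronwall's inequality gives $z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
Put $e=u-P$ and $R=\dot u-\Lh_tu$. Then $\dot e=\Lh_te+R$ and $\int e\,dx=0$. As long as $\|e\|\le1$, Eqs.~\eqref{eq:inverse} and \eqref{eq:eps} give $\|R\|\le CN_B^2$.

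For $h\in\cT$, let $v\in\cK$ be nearest to $p=P(t)\pm\delta_hh$, so that $\|v\|\le C$. By Eq.~\eqref{eq:eps} and Proposition~\ref{prop:approx},
\[
\langle R,u-p\rangle=\langle R,u-v\rangle+\langle R,v-p\rangle\le C\varepsilon^2+CN_B^2e^{-cn}.
\]
Using both signs, we obtain the key inequality
\begin{equation}
\langle R,e\rangle+\delta_h|\langle R,h\rangle|\le\omega^2,\qquad\omega=C(\varepsilon+e^{-cn}), \label{eq:key}
\end{equation}
with $c$ and $C$ independent of $h$.

Consider an interval $[s,s+T]$ with $T\ge1$, and put $E=\|e(s)\|+\omega$. The energy identity is
\begin{equation}
\tfrac12\tfrac{d}{dt}\|e\|^2=\langle\Lh_te,e\rangle+\langle R,e\rangle. \label{eq:energy}
\end{equation}
With Eqs.~\eqref{eq:garding} and \eqref{eq:key}, it gives
\begin{equation}
\sup\|e\|^2+\int\|e\|_V^2\,dt\le C_TE^2. \label{eq:window}
\end{equation}
If $C_TE^2<1$, continuity shows that the condition $\|e\|\le1$ persists over the whole interval.

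Integrating Eq.~\eqref{eq:energy} and using Eq.~\eqref{eq:window} gives $|\int\langle R,e\rangle\,dt|\le C_TE^2$. Integrating Eq.~\eqref{eq:key} then gives
\begin{equation}
\int_s^{s+T}|\langle R,h\rangle|\,dt\le C_TE^2/\delta_h. \label{eq:quadratic}
\end{equation}
The right side is quadratic in $E$.

Apply Lemma~\ref{lem:compact} to $z(t)=e(t)-U(t,s)e(s)$, which satisfies $\|z\|_{L^2(V)}\le C_TE$. By Eq.~\eqref{eq:quadratic} and Lemma~\ref{lem:basic}(c),
\[
\|e\|_{L^2(s+T-1,\,s+T;\,H)}\le Ce^{-cT}E+\eta\,C_TE+C_{T,\eta}E^2 .
\]
Next, apply the energy estimate from each starting time in $[s+T-1,s+T]$ and average over that time. This gives
\[
\|e(s+T)\|\le C_0\big(\|e\|_{L^2(s+T-1,\,s+T;\,H)}+\omega\big),
\]
with $C_0$ independent of $T$. Choose $T$ large and then $\eta$ small, so that the two terms linear in $E$ contribute at most $E/4$. There is then a constant $E_*>0$ such that
\[
E\le E_*\quad\Longrightarrow\quad\|e(s+T)\|\le\tfrac12\|e(s)\|+(C_0+\tfrac12)\,\omega .
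\]

Choose $\varepsilon_0$ and $n_0$ so that $\|e(0)\|+(2C_0+2)\omega\le E_*$. Induction gives $\|e(jT)\|\le2^{-j}\|e(0)\|+(2C_0+1)\omega$ for all $j\ge0$. Equation~\eqref{eq:window} covers the intermediate times, which proves Eq.~\eqref{eq:main}. Finally, Eq.~\eqref{eq:NB} gives $n\ge cN_B^{1/d}/\log N_B$, and Eq.~\eqref{eq:rate} follows from parts (i) and (ii).
\end{proof}

\section{Proof of the Lower Bound}

We use Warren's theorem in the following form \cite{warren,goldberg}. If $m\ge K$ real polynomials in $K$ variables have degree at most $\nu\ge1$, then they realize at most $(8e\nu m/K)^K$ sign patterns in $\{-,0,+\}^m$. In this appendix, constants depend only on $d$ and $D$, and $n$ is a large integer chosen at the end.

\emph{Step 1: a large family of stationary PDFs.} Let $J=\lfloor\log_4n\rfloor$, and consider the sum of Hill functions
\[
s(z)=\sum_{j=0}^J\frac{z^2}{z^2+4^j}.
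\]
On the one-dimensional domain $\Omega_{1/2}$ we have $\mathrm{Re}\,z^2\ge|z|^2/4-5/8$, and so $|z^2+4^j|\ge(|z|^2+4^j)/4$. Hence $s$ is bounded there, and
\[
|\mathrm{Im}\,s(z)|\le16\sum_j\frac{4^j|z|^2}{(|z|^2+4^j)^2}\le C
\]
uniformly in $n$. On $[0,\sqrt n]$, the function $s$ increases from $0$ to a value $s_*\in[(J+1)/2,\,J+1]$.

For $k\in\mathcal{I}=\{1,\dots,\lfloor ns_*\rfloor\}^d$, put
\[
e_k(z)=\prod_{j=1}^d\cos\big(\pi k_js(z_j)/s_*\big).
\]
Then $|e_k|\le e^{Cn}$ on $\Omega_{1/2}$, and $|\mathcal{I}|\ge c(n\log n)^d$. For each $\lambda\in\{1,\dots,\lfloor e^n\rfloor\}^{\mathcal{I}}$, define
\[
\psi_\lambda=e^{-C_1n}\sum_k\lambda_ke_k,\qquad P_\lambda=Z_\lambda^{-1}(1+\psi_\lambda)\,\Gamma .
\]
Here $\Gamma$ is the centered normal density with covariance $D\mathbf{1}$, and $Z_\lambda$ normalizes $P_\lambda$. The constant $C_1\ge1$ is chosen so that $|\psi_\lambda|\le e^{-n}$ on $\Omega_{1/2}$.

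The PDF $P_\lambda$ is stationary for the drift $f=-x+D\nabla\psi_\lambda/(1+\psi_\lambda)$. By Cauchy's estimate, $|f(z)+z|\le1$ on $\Omega_{1/4}$ for large $n$. Also, $P_\lambda\le2\Gamma$ and $|\nabla P_\lambda|\le C$. Thus (A1)--(A3) hold with $a=1/4$, $\alpha=1/2$, any $\gamma<\min\{1/2,1/(8D)\}$, and a fixed $M$.

\emph{Step 2: separation.} On the box $[0,\sqrt n]^d$, the constant $1$ and the $e_k$ are orthogonal for the probability measure $\prod_jds(x_j)/s_*$, and each $e_k$ has mean square $2^{-d}$. If $|P_\lambda-P_{\lambda'}|\le\beta\Gamma$ on the box, then
\[
|Z_\lambda^{-1}-Z_{\lambda'}^{-1}|\le\beta,\qquad e^{-C_1n}\,|\lambda_kZ_\lambda^{-1}-\lambda'_kZ_{\lambda'}^{-1}|\le2^d\beta .
\]
For $\lambda\ne\lambda'$, this forces $\beta\ge ce^{-C_1n}$. Since $\Gamma\ge e^{-Cn}$ on the box, any two members of the family differ by at least $\Delta=e^{-C_2n}$ at some point of the box.

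\emph{Step 3: counting.} Suppose that every $P_\lambda$ is within $L^1$ distance $\epsilon=\Delta^{2d+1}/16$ of some $v_\lambda$ of the form \eqref{eq:ansatz}. Consider the grid
\[
x_0+\Delta^2i,\qquad i\in\{0,\dots,\lceil\sqrt n\,\Delta^{-2}\rceil\}^d .
\]
The sum of $|P_\lambda-v_\lambda|$ over the grid, averaged over $x_0\in[0,\Delta^2)^d$, is at most $\Delta/16$. Averaging also over $\lambda$, we find one $x_0$ for which at least half of the $\lambda$ satisfy $|P_\lambda-v_\lambda|\le\Delta/8$ at every grid point.

By Step 2 and the gradient bound, any two of these $v_\lambda$ differ by at least $\Delta/2$ at some grid point. They therefore give different sign patterns to the numbers
\begin{equation}
v(x_0+\Delta^2i)-l\Delta/4,\qquad l\in\mathbb{Z},\quad|l|\le\Delta^{-2}. \label{eq:signs}
\end{equation}

On the grid, each term of Eq.~\eqref{eq:ansatz} has the form $r\prod_j\beta_j^{\,i_j}\prod_{j\le j'}\alpha_{jj'}^{\,i_ji_{j'}}$ with real $r,\beta_j,\alpha_{jj'}$. The numbers in Eq.~\eqref{eq:signs} are thus polynomials in $K=N_B(d+1)(d+2)/2$ variables. Their number and their degrees are at most $e^{Cn}$. If their number is at least $K$, Warren's theorem gives
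\[
\tfrac12\lfloor e^n\rfloor^{|\mathcal{I}|}\le e^{CnK},\qquad\text{and hence}\qquad(n\log n)^d\le CN_B .
\]
Take $n=\lceil C_3N_B^{1/d}/\log N_B\rceil$ with a large constant $C_3$. For large $N_B$, the number of polynomials exceeds $K$, and the last inequality fails. So some $P_\lambda$ is at $L^1$ distance at least $\epsilon\ge\exp(-CN_B^{1/d}/\log N_B)$ from every function of the form \eqref{eq:ansatz}.

\emph{Step 4: a rational drift.} The function $\psi_\lambda$ is an entire function of $(s(z_1),\dots,s(z_d))$, and this vector is bounded on $\Omega_{1/2}$. Replace the entire function by a Taylor polynomial of high degree. This changes $\psi_\lambda$ by an arbitrarily small amount, uniformly on $\Omega_{1/2}$. We may therefore assume that $P_\lambda$ moves by less than $\epsilon/2$ in $L^1$ and that the bounds on $f$ and $P_\lambda$ in Step 1 still hold. The new drift is rational, which proves Theorem~\ref{thm:lower}. \hfill$\square$

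\end{document}
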